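\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\HH{{\mathcal H}}
\def\CC{{\mathcal C}}
\def\KK{{\mathcal K}}
\def\PP{{\mathcal P}}
\def\II{{\mathcal I}}
\def\ee{{\mathbf e}}
\def\ev{{\rm ev}}
\def\p{\partial}
\def\t{\theta}
\def\s{\sigma}
\def\e{\varepsilon}
\def\tc#1#2{{\t\left[\begin{matrix}{#1}\\ {#2}\end{matrix}\right]}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Jacobi's derivative formula in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In every genus $g\geq2$ we give a formula without derivatives for the
jacobian determinant of any $g$ odd theta functions, and more generally
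of any $g$ theta functions with rational characteristics. It is a theta
constant times the determinant of an explicit complex, whose entries are
given by theta constants with rational characteristics. A second formula
expresses a power of the jacobian determinant of odd theta functions
through the classical theta constants alone. We show that all algebraic
relations among theta constants and their derivatives follow, up to a
fixed denominator, from the first formula and the homogeneous relations.
\end{abstract}

\maketitle

\section{Definitions and background}
Let $\HH_g$ be the Siegel space of genus $g$, acted upon by
$\Gamma_g:=Sp(2g,\Z)$, and let $X_\tau:=\C^g/(\Z^g+\tau\Z^g)$ be the
principally polarized abelian variety (ppav) attached to $\tau\in\HH_g$.
We write $\ee(x):=\exp(2\pi ix)$, and for $a,b\in\C^g$ we put
$$
\tc ab(\tau,z):=\sum_{\nu\in\Z^g+a}
\ee\left(\tfrac12\,\nu\cdot\tau\nu+\nu\cdot(z+b)\right).
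$$
This function is also written $\t_m$, where $m=[a,b]$ is its {\it
characteristic}. Its value at $z=0$ is a {\it theta constant}. We call
$m$ {\it classical} if $a,b\in\{0,\frac12\}^g$. A classical $\t_m$ is an
even or an odd function of $z$, and $m$ is named accordingly; there are
$2^{g-1}(2^g-1)$ odd characteristics. The {\it jacobian determinant} of
$g$ characteristics is
$$
D(m_1,\dots,m_g):=\pi^{-g}\det\left(\frac{\p\t_{m_i}}{\p z_j}(\tau,0)
\right)_{1\leq i,j\leq g}.
$$

Jacobi's derivative formula says that in genus one the jacobian
determinant of the odd characteristic is minus the product of the three
even theta constants. To generalize it means to express jacobian
determinants as polynomials or rational functions in theta constants.
Polynomial formulas for azygetic sets of odd characteristics were found
in low genus by Rosenhain, Frobenius \cite{fro} and Fay \cite{fay}, whose
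work reaches $g=5$. Igusa \cite{ig2}, \cite{ig3} studied when such
formulas can exist and proposed a general one. Other formulas hold on the
hyperelliptic locus, see \cite{gu} and \cite{be}, and in genus one for
rational characteristics, see \cite{fk} and \cite{ma}.

Grushevsky and Salvati Manni obtained two identities for jacobian
determinants in all genera \cite{gsm}, and extended them to higher level
\cite{gsm2}. Their identities have derivatives on both sides. On the
other hand, the quotients of classical theta constants generate the field
of modular functions for Igusa's group $\Gamma_g(4,8)$, see \cite{ig1}.
So for odd characteristics a rational expression without derivatives
must exist. We know of no published expression of this kind for
$g\geq 6$.

Here we give such formulas for every $g\geq2$, which we assume from now
on. The first one reads
\begin{equation}\label{intro}
D(m_1,\dots,m_g)=\pm(2i)^g\,\t_{m_0}(\tau,0)\,\det\CC .
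\end{equation}
The $m_1,\dots,m_g$ are any distinct odd characteristics, azygetic or
not, and $m_0$ is any even one. The complex $\CC$ is a sequence of
explicit matrices, whose non-zero entries are, up to sign, theta
constants with rational characteristics at multiples of $\tau$. Its
determinant is an alternating product of minors, of total degree $g+1$.
Thus the right-hand side has degree $g+2$, as in the formulas of Jacobi,
Rosenhain and Frobenius. We prove (\ref{intro}) as a special case of
theorem \ref{first}, which treats theta functions of any order. In
particular it covers arbitrary rational characteristics, a generalization
asked for in \cite{gsm}.

The second formula, theorem \ref{second}, involves only the classical
theta constants at $\tau$. The price is that it computes
$D(m_1,\dots,m_g)^N$, with $N$ a power of two. We do not obtain the first
power in terms of classical theta constants, and we do not address
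Igusa's polynomial formula. Finally, theorem \ref{all} shows that
(\ref{intro}) is essentially the only relation that changes the number of
derivatives.

\begin{rem}
Behind any formula of this type there is an isomorphism between the Hodge
line bundle and the square of the line bundle of theta constants. Up to
torsion this is the key formula of Moret-Bailly \cite{mb}; see also
\cite{po}, \cite{ca} and \cite{ef}. We do not use these results. Our
theorems can be read as writing that isomorphism down in terms of theta
constants.

Determinants of Koszul complexes come from Cayley's work on resultants
\cite{gkz}, and our choice of twist is suggested by the determinantal
formulas for residues in the critical degree, as in \cite{dk}. The second
formula is modelled on the fixed point formula for an involution, which
R\"ossler \cite{ro} used to construct isomorphisms between determinants
of cohomology.
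\end{rem}

\section{Some linear algebra of complexes}
Let $(K,d)$ be a bounded cochain complex of finite-dimensional vector
spaces. Suppose each $K^j$ has an ordered basis, and let $h_j$ be a family
of cocycles representing a basis of $H^j(K)$. Choose a family $U_j$ in
$K^j$ such that $dU_j$ is a basis of $dK^j$. We put
\begin{equation}\label{det}
\det(K,h):=\prod_j\,[\,dU_{j-1},h_j,U_j\,]^{(-1)^{j-g}},
\end{equation}
where the bracket is the determinant in the basis of $K^j$. This does not
depend on the $U_j$, see \cite[appendix A]{gkz}. Changing the basis of
$K^j$ by a matrix of determinant $\beta$ divides (\ref{det}) by
$\beta^{(-1)^{j-g}}$.

If $K$ is exact we write $\det K$. Taking the $U_j$ among the basis
vectors, we see that $\det K$ is an alternating product of minors of the
matrices of $d$. Its degree in their entries is
\begin{equation}\label{degree}
\sum_j(-1)^{j-g}\dim dK^{j-1}=\sum_j(-1)^{j-g}j\dim K^j .
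\end{equation}

\begin{lm}\label{cone}
Let $N$ be a complex with bases and with zero differential, and let
$\ev:K\to N$ be a map of complexes. Put $\CC^j:=K^j\oplus N^{j-1}$ and
$d(x,y):=(dx,\ev\,x)$. Then $\CC$ is exact if and only if all the maps
$\ev_j:H^j(K)\to N^j$ are bijective, and in this case
$$
\det\CC=\pm\det(K,h)\prod_j(\det\ev_j)^{(-1)^{j+1-g}},
$$
with a sign depending only on the dimensions.
\end{lm}
\begin{proof}
The first claim follows from the long exact sequence. For the second, use
$(h_j,U_j)$ as the auxiliary family for $\CC$. All brackets are then
block triangular.
\end{proof}

Let $r\geq g+2$, $s:=r-g$ and $M:=\{1,\dots,g\}$. We denote by $e_i$ the
standard basis of $\C^r$, and by $e_I$, for $I\subset\{1,\dots,r\}$, the
corresponding basis of the exterior algebra.

\begin{lm}\label{wedge}
Let $v_1,\dots,v_g,w_1,\dots,w_s$ be a basis of $\C^r$ of determinant
one. Put $v:=v_1\wedge\dots\wedge v_g$, and let $J$ be the coefficient of
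$e_M$ in $v$. Give $v\wedge\Lambda^k\C^r$ the basis $v\wedge w_S$,
$|S|=k$. Then the projection from this space to the span of the $e_I$
with $I\supset M$, $|I|=g+k$, has determinant $\pm J^{\binom{s-1}k}$.
\end{lm}
\begin{proof}
By continuity we may assume $J\neq0$. Modulo $v_1,\dots,v_g$, the vectors
$e_{g+1},\dots,e_r$ are obtained from the $w$'s by a matrix of
determinant $J$. Its $k$-th exterior power has determinant
$J^{\binom{s-1}{k-1}}$. For $S$ disjoint from $M$ the projection of
$v\wedge e_S$ is $Je_{M\cup S}$. Hence the exponent of $J$ is
$\binom sk-\binom{s-1}{k-1}$.
\end{proof}

\begin{lm}\label{local}
Let $\mathcal O$ be the ring of germs of holomorphic functions at
$0\in\C^g$, and let $f_1,\dots,f_r$ generate its maximal ideal. Put
$f:=\sum f_ie_i$, $v_k:=\p_{z_k}f(0)$ and
$v:=v_1\wedge\dots\wedge v_g$. Then evaluation at $0$ identifies the
$j$-th cohomology of $(\Lambda^\bullet\mathcal O^r,f\wedge)$ with
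$v\wedge\Lambda^{j-g}\C^r$.
\end{lm}
\begin{proof}
Write $f=\sum z_ku_k$ with $u_k(0)=v_k$. The $v_k$ are independent, so
$u_1,\dots,u_g$ extend to a basis $u_1,\dots,u_r$ of $\mathcal O^r$. In
this basis our complex is a sum of shifted copies of the Koszul complex
of $z_1,\dots,z_g$. Its cohomology therefore has the $\C$-basis $u_I$,
$I\supset M$. Since coboundaries vanish at $0$, the claim follows.
\end{proof}

\section{The Koszul complex of theta functions}
For the standard facts recalled here we refer to \cite{bl} and \cite{mu2}.
A {\it type} of {\it order} $n$ is a triple
$t=(n,a,b)\in\Z\times\C^g\times\C^g$. Let $L_t$ be the line bundle on
$X_\tau$ whose sections are the functions satisfying
$$
f(z+p+\tau p')=\ee\left(a\cdot p-b\cdot p'-\tfrac n2\,p'\cdot\tau p'
-n\,p'\cdot z\right)f(z)
$$
for $p,p'\in\Z^g$, and let $V_t:=H^0(L_t)$. We have
$L_t\otimes L_{t'}=L_{t+t'}$. If $n=-1$, the cohomology of $L_t$ is
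one-dimensional and sits in degree $g$. If $n=0$ and $L_t$ is not
trivial, all its cohomology vanishes. If $n\geq1$, the higher cohomology
vanishes, and $V_t$ has the basis
$$
\t_{t,\s}(z):=\tc{(\s+a)/n}{b}(n\tau,nz),\qquad\s\in\Z^g/n\Z^g .
$$
For $n,n'\geq1$ and $N:=nn'(n+n')$ the multiplication formula is
\begin{equation}\label{mult}
\t_{t,\s}\,\t_{t',\s'}=\sum_{\rho\in\Z^g/(n+n')\Z^g}
\tc{w_\rho/N}{n'b-nb'}(N\tau,0)\;\t_{t+t',\,\s+\s'+n\rho},
\end{equation}
where $w_\rho:=n'(\s+a+n\rho)-n(\s'+a')$.

The $4^g$ functions $x_m(z):=\t_m(\tau,2z)$, with $m$ classical, form a
basis of $V_{(4,0,0)}$ and embed $X_\tau$ in projective space.
Translation by a point of the 2-torsion subgroup $X_\tau[2]$ multiplies
them by signs and by a common exponential factor.

\begin{lm}\label{odd}
For every $\tau$ the even $x_m$ have no common zero, the odd $x_m$
generate the ideal sheaf of $X_\tau[2]$, and the odd $\t_m$ generate the
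ideal sheaf of the origin.
\end{lm}
\begin{proof}
The involution $z\mapsto-z$ extends to the projective space. There it
fixes two disjoint linear spaces, given by the vanishing of the odd and
of the even coordinates. Their union meets $X_\tau$ in the fixed scheme
$X_\tau[2]$, which is reduced and lies in the first space. This proves
the first two claims. The third follows because $x_m$ is the pull-back of
$\t_m$ under the \'etale map $z\mapsto2z$.
\end{proof}

We can now define the complex. Let $r\geq2g$, and let $f_1,\dots,f_r$ be
non-zero theta functions, $f_i\in V_{t_i}$, of orders $n_i\geq1$. We call
this system {\it admissible} if it generates the ideal sheaf of the
origin of $X_\tau$. We put
$$
J:=\det\left(\p_{z_j}f_i(0)\right)_{1\leq i,j\leq g}.
$$
Choose also a type $t_0=(1,a_0,b_0)$, and let $\t_0:=\t_{t_0,0}$ be the
theta function with characteristic $[a_0,b_0]$. For
$I\subset\{1,\dots,r\}$ let $t_I:=\sum_{i\in I}t_i-t_0$, and let $n_I$ be
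its order. With new symbols $\e_I$, we set
$$
K^j:=\bigoplus_{|I|=j,\ n_I\geq1}V_{t_I}e_I,\qquad
\CC^j:=K^j\oplus\bigoplus_{|I|=j-1,\ I\supsetneq M}\C\,\e_I .
$$
The differential of $K$ is the wedge product with $\sum f_ie_i$. That of
$\CC$ is
\begin{equation}\label{diff}
d(u\,e_I):=\sum_if_iu\;e_i\wedge e_I+u(0)\,\e_I,\qquad d\e_I:=0,
\end{equation}
where $\e_I$ means $0$ unless $I\supsetneq M$. We use the bases
$\t_{t_I,\s}e_I$ and $\e_I$, in some fixed order.

The matrices of $d$ are read off from (\ref{mult}). Their entries are
linear in theta constants, with coefficients given by the coordinates of
the $f_i$, and no derivatives occur in them.

\begin{prop}\label{cohom}
Let $f_1,\dots,f_r$ be admissible, and suppose $\t_0(0)\neq0$. Then
$H^j(K)=0$ for $j\leq g$, and for $j>g$ evaluation at $0$ identifies
$H^j(K)$ with $v\wedge\Lambda^{j-g}\C^r$, where $v$ is as in lemma
\ref{local}. The complex $\CC$ is exact if and only if $J\neq0$. In that
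case
\begin{equation}\label{CK}
\det\CC=\pm J\det(K,h),
\end{equation}
where $h$ is the basis of cohomology given by lemma \ref{wedge}.
\end{prop}
\begin{proof}
Consider the Koszul complex of sheaves $\KK$, with
$\KK^j=\bigoplus_{|I|=j}L_{t_I}e_I$. Its cohomology sheaves are supported
at the origin. By lemma \ref{local} its hypercohomology is
$\mathbb H^j(\KK)=v\wedge\Lambda^{j-g}\C^r$.

The only summands of order zero are the $L_{t_i-t_0}$ with $n_i=1$. They
are not trivial, because $f_i$ vanishes at the origin and $\t_0$ does
not. So the subcomplex $\KK^{\geq1}$ has hypercohomology $H^j(K)$, and we
get an exact sequence
$$
\dots\to H^j(K)\to\mathbb H^j(\KK)\to H^j(L_{-t_0})\to H^{j+1}(K)\to\dots
$$
The group $H^j(L_{-t_0})$ vanishes for $j\neq g$. For $j=g$ the middle
arrow joins two lines, and it is Serre dual to
$$
H^0(L_{t_0})\to\mathbb H^0(\KK^\vee)=L_{t_0}/(f_1,\dots,f_r).
$$
This map sends $\t_0$ to its value at the origin, so it is bijective.
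The cohomology of $K$ is therefore as stated.

Now apply lemmata \ref{cone} and \ref{wedge}. The map $\ev_{g+k}$ has
determinant $\pm J^{\binom{s-1}k}$ for $k\geq1$, and
$\sum_{k\geq1}(-1)^{k+1}\binom{s-1}k=1$ because $s\geq2$.
\end{proof}

The proof is algebraic. It shows that $\CC$ is exact when
$J\t_0(0)\neq0$ for an admissible system on an abelian variety over any
field, and we shall use this in positive characteristic.

\section{Invariance properties}
Our goal is to compute
$$
\kappa:=(2\pi i)^g\,\t_0(0)\det\CC\,/\,J .
$$
By (\ref{CK}) this equals $\pm(2\pi i)^g\t_0(0)\det(K,h)$. By proposition
\ref{cohom} the differentials of $K$ have constant rank, so $h$ and the
$U_j$ can be chosen locally to depend holomorphically on all the data.
Hence {\it $\kappa$ extends across $J=0$ to a nowhere vanishing
holomorphic function of $\tau$, of the admissible system, and of $t_0$,
as long as $\t_0(0)\neq0$}.

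Let $\phi$ be a polynomial of degree at most $g+1$ on the real vector
space spanned by the types, vanishing for $n=0$. Since $r\geq g+2$, the
iterated difference $\sum_I(-1)^{|I|}\phi(t_I)$ is zero. Suppose we change
the basis of each $V_{t_I}$ by a matrix of determinant $\exp\phi(t_I)$.
Only the term $I=\emptyset$ is missing from this sum, so the effect is
\begin{equation}\label{rule}
\det\CC\longmapsto\exp\left((-1)^g\phi(-t_0)\right)\det\CC .
\end{equation}

\begin{lm}\label{inv}
Suppose that the system is admissible and $J\t_0(0)\neq0$.

{\rm(i)} Multiplying some $f_i$ by a non-zero constant does not change
$\kappa$.

{\rm(ii)} Replacing each type $t=(n,a,b)$ by $t^*:=(n,0,b+\tau a)$, and
each $u\in V_t$ by $\ee(-a\cdot z)u\in V_{t^*}$, does not change $\kappa$.

{\rm(iii)} The number $|\kappa|$ depends only on the isomorphism class of
the ppav $X_\tau$ together with the divisors of $\t_0,f_1,\dots,f_r$.
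\end{lm}
\begin{proof}
(i) Multiplying $e_I$ and $\e_I$ by $\lambda$ for all $I\ni i$ is an
isomorphism onto the complex formed with $\lambda f_i$. So $\det\CC$ is
multiplied by $\lambda$ to the power
$$
\sum_{I\ni i}(-1)^{|I|-g}n_I^g+\sum_{I\ni i,\ I\supsetneq M}(-1)^{|I|+1-g}.
$$
The first sum vanishes because $r-1>g$. The second is $1$ for $i\in M$
and $0$ otherwise, which is the degree of $J$ in $f_i$.

(ii) The defining series give
$$
\ee(-a\cdot z)\,\t_{t,\s}
=\ee\left(\tfrac1n(\tfrac12a\cdot\tau a+a\cdot b)\right)\t_{t^*,\s}.
$$
Apply (\ref{rule}) with
$\phi(t)=2\pi i\,n^{g-1}(\frac12a\cdot\tau a+a\cdot b)$, which is
homogeneous of degree $g+1$. In passing from the starred types to the
original ones, $\det\CC$ is multiplied by $\exp(-\phi(t_0))$, and
$\t_0(0)$ by $\exp\phi(t_0)$.

(iii) By (ii) we may take all $a,b$ real. Put $Y:={\rm Im}\,\tau$ and
$y:={\rm Im}\,z$. Then $|u|^2\exp(-2\pi n\,y\cdot Y^{-1}y)$ is a metric
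on $L_t$ with translation invariant curvature. For the Haar measure of
volume one, the $\t_{t,\s}$ are orthogonal, of norm
$(2n)^{-g/4}(\det Y)^{-1/4}$.

Let $\delta$ be the value of $|\det\CC|$ in orthonormal bases. Let
$\|J\|$ be the value of $|J|$ in linear coordinates that are orthonormal
for the hermitian form $Y^{-1}$ of the polarization. Then
$|J|=(\det Y)^{-1/2}\|J\|$. Up to constants depending only on $g$ and the
$n_i$, we also have
$$
|\det\CC|=(\det Y)^{-1/4}\delta,\qquad
|\t_0(0)|=(\det Y)^{-1/4}\,\frac{|\t_0(0)|}{\|\t_0\|}.
$$
The first equality is (\ref{rule}) with $\phi=-\frac14n^g\log\det Y$. The
powers of $\det Y$ cancel in $|\kappa|$, so $|\kappa|$ is a constant
multiple of $\delta\,|\t_0(0)|/(\|\t_0\|\,\|J\|)$.

An isomorphism of ppav's matching the divisors lifts uniquely to
isomorphisms of the line bundles that preserve values at $z=0$. These
lifts are compatible with tensor products. They are isometries, because
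the curvature forms agree. They match the $f_i$ up to constants, which do
not matter by (i). Thus they preserve the last expression.
\end{proof}

\section{Two derivative formulas}
\begin{thm}[First formula]\label{first}
Let $g\geq2$, $r\geq2g$ and $\tau\in\HH_g$. Let $f_1,\dots,f_r$ be an
admissible system of theta functions, and suppose $\t_0(0)\neq0$. The
complex $\CC$ defined by (\ref{diff}) is exact if and only if the
gradients of $f_1,\dots,f_g$ at the origin are independent, and then
\begin{equation}\label{main}
\det\left(\frac{\p f_i}{\p z_j}(0)\right)_{1\leq i,j\leq g}
=\pm(2\pi i)^g\,\t_0(0)\,\det\CC .
\end{equation}
The sign depends only on $g$, the orders $n_i$, and the ordering of the
bases.
\end{thm}
\begin{proof}
In view of proposition \ref{cohom} we must show that $\kappa=\pm1$. We
fix the orders, and by lemma \ref{inv}(ii) we assume $t_i=(n_i,0,c_i)$
for $0\leq i\leq r$, with $n_0=1$. Let $\Theta\subset X_\tau$ be the
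divisor of $\t_{[0,0]}$. For $i\geq 1$ let $P_i$ be the space of pairs
$(c_i,f_i)$ with $f_i\neq0$ and $f_i(0)=0$, and put
$\PP_\tau:=P_1\times\dots\times P_r$.

\smallskip
{\it Step 1: if $\Theta$ is irreducible, the non-admissible systems have
codimension at least two in $\PP_\tau$.} A system is not admissible
exactly when all the $f_i$ vanish on a subscheme $Z$ of length two
containing the origin. Such subschemes are parametrized by the blow-up of
$X_\tau$ at the origin, which is compact of dimension $g$.

For a given $Z$, vanishing on $Z$ defines a nowhere dense analytic subset
of $P_i$. For $n_i=1$ this holds because $\Theta$ is neither invariant
under a non-zero translation nor tangent to a non-zero constant vector
field. For $n_i\geq2$ the space $P_i$ is irreducible, being the
complement of the zero section in a vector bundle over $\C^g$. In that
case it suffices to multiply a function of order one by translates of
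$\t_{[0,0]}$ with no zero on $Z$. So the non-admissible systems form an
analytic subset of codimension at least $r-g\geq2$. We also see that the
gradients of the elements of each $P_i$ span $\C^g$, whence
$J\not\equiv0$ on $\PP_\tau$.

\smallskip
{\it Step 2: if $\Theta$ is smooth, $\kappa$ depends only on $\tau$.}
Here $\PP_\tau$ is a connected manifold. Indeed, for $n_i=1$ the space
$P_i$ is the product of $\C^*$ and the preimage of $\Theta$ in $\C^g$,
and this preimage is connected by the Lefschetz hyperplane theorem.

Fix an admissible system with $J\neq0$. The entries of $\CC$ are entire
in $c_0$, so $\kappa$ is a meromorphic function of $c_0\in\C^g$. Its
modulus is periodic by lemma \ref{inv}(iii), and its zeros and poles lie
over the irreducible divisor $\Theta$. Hence $\kappa$ or $1/\kappa$ is a
bounded entire function, and $\kappa$ does not depend on $c_0$.

By step 1, $\kappa$ now extends to a holomorphic function on $\PP_\tau$.
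By lemma \ref{inv} and continuity, its modulus depends only on the
divisors of the $f_i$. These vary in a compact space. So $|\kappa|$
attains its maximum, and $\kappa$ is constant on $\PP_\tau$.

\smallskip
{\it Step 3: an admissible system on a product of elliptic curves.} Let
$\tau$ be diagonal. Put $q_j^\alpha:=\ee(\alpha\tau_{jj})$,
$u_j:=\ee(z_j)$ and
\begin{align*}
\vartheta(q,u)&:=\sum_{k\in\Z}(-1)^kq^{k(k+1)/2}u^k\\
&\phantom{:}=(1-u^{-1})\prod_{k\geq1}(1-q^k)(1-q^ku)(1-q^ku^{-1}).
\end{align*}
We take
\begin{equation}\label{tate}
f_i:=\prod_{l=1}^{n_i}\prod_{j=1}^g\vartheta(q_j,q_j^{\alpha_{ilj}}u_j),
\end{equation}
where $\alpha_{i1j}=0$ if $i\equiv j\bmod g$, and all the other
$\alpha_{ilj}$ are distinct rational numbers in $(0,1)$.

These functions vanish at the origin, and the jacobian matrix of
$f_1,\dots,f_g$ there is diagonal and invertible. Suppose a common zero
has $k\geq1$ non-zero components on the elliptic curves. Since $r\geq2g$,
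at least $2k$ of the $f_i$ must vanish there through a factor with
$\alpha\neq0$. But each non-zero component annihilates at most one such
factor, and a zero component annihilates none. This is a contradiction,
so the system is admissible.

\smallskip
{\it Step 4: $\kappa$ is constant.} The $\tau$ with singular theta
divisor form a proper analytic subset of $\HH_g$, by \cite{am}. Given a
sequence $\tau_k\to\tau$, each point of $\PP_\tau$ is a limit of points
of $\PP_{\tau_k}$. For $n_i=1$ this follows from Hurwitz's theorem, and
for $n_i\geq2$ from the absence of base points. Moreover admissibility is
an open condition. So the set $\HH'$ of those $\tau$ which carry an
admissible system is open, and by step 2 the function $\kappa$ comes from
a continuous function $\kappa(\tau)$ on $\HH'$. Where $\Theta$ is smooth,
admissible systems can be chosen locally to vary holomorphically with
$\tau$. Hence $\kappa(\tau)$ is holomorphic on $\HH'$.

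The set $\HH'$ is $\Gamma_g$-invariant, and by step 1 its complement lies
in the locus of reducible ppav's. For $g=2$ this complement is empty, by
step 3. For $g\geq3$ the reducible locus has codimension $g-1\geq2$. In
both cases $\kappa$ extends to a nowhere vanishing holomorphic function
on $\HH_g$. Its modulus is $\Gamma_g$-invariant by lemma \ref{inv}(iii),
so $\kappa$ transforms by a character of $\Gamma_g$. Such a character has
finite order. Thus a power of $\kappa$ is a modular form of weight zero,
and $\kappa$ is constant, see \cite{fr}.

\smallskip
{\it Step 5: the constant.} We use the system (\ref{tate}) with
$\tau=\omega1_g$, $q=\ee(\omega)$ and $t_0=(1,0,0)$. All types then have
the form $t=(n,0,b+\omega\alpha)$ with $b\in\frac12\Z^g$ and
$\alpha\in\Q^g$. For $\s\in\{0,\dots,n-1\}^g$ we replace $\t_{t,\s}$ by
$$
\ee(-\s\cdot b/n)\,\t_{t,\s}=\sum_{\nu\in\s+n\Z^g}
\pm\,q^{(\nu\cdot\nu/2+\nu\cdot\alpha)/n}\,u^\nu .
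$$
This does not change $\det\CC$, by (\ref{rule}) with
$\phi=-\pi i\,n^{g-1}(n-1)\sum_jb_j$. In the new bases all the entries of
$\CC$ lie in $\Z((q^{1/N}))$ for some $N$. So do $\t_0(0)$ and
$J_0:=(2\pi i)^{-g}J$, and both of these have leading coefficient $\pm1$.

Let $p$ be any prime, and let $E$ be the Tate curve with parameter $q$
over $\F_p((q^{1/N}))$. Sections of line bundles on $E^g$ are Laurent
series in $u$ obeying the same functional equations as over $\C$, see
\cite[chapters 5, 6]{fvp}. So the reduction of $\CC$ modulo $p$ is the
complex of the system (\ref{tate}) on $E^g$. The argument of step 3 shows
that this system is admissible. By proposition \ref{cohom} the reduction
is exact.

We may therefore choose the minors in (\ref{det}) to be non-zero modulo
$p$. This gives an identity $\kappa J_0Q=\t_0(0)P$, in which $J_0Q$ and
$\t_0(0)P$ are series with integer coefficients, both non-zero modulo
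$p$. Hence $\kappa$ is a rational number and a unit at $p$. As $p$ is
arbitrary, $\kappa=\pm1$.
\end{proof}

\begin{cor}\label{oddcor}
Let $m_1,\dots,m_r$ be all the odd characteristics, in any order, and let
$m_0$ be even. Form $\CC$ with $f_i=\t_{m_i}$ and $\t_0=\t_{m_0}$. Then
(\ref{intro}) holds at every $\tau$ where $D(m_1,\dots,m_g)$ and
$\t_{m_0}(\tau,0)$ are non-zero. Here $\det\CC$ is a homogeneous rational
function of degree $g+1$ in theta constants with rational
characteristics, taken at $k\tau$ and $k(k+1)\tau$ with $k<r$.
\end{cor}
\begin{proof}
The system is admissible by lemma \ref{odd}, and the entries are given by
(\ref{diff}) and by (\ref{mult}) with $n'=1$. By (\ref{degree}) the
degree is
$$
\sum_j(-1)^{j-g}j\binom rj(j-1)^g+
\sum_{k\geq1}(-1)^{k+1}(g+k+1)\binom sk .
$$
The first sum is zero and the second is $g+1$.
\end{proof}

\begin{cor}
Let $m_1,\dots,m_g$ be rational characteristics with common denominator
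$N$, and let $m_0$ be even. Form $\CC$ with $\t_0=\t_{m_0}$ and with the
functions
$$
f_i:=\t_{m_i}(\tau,Nz)-\t_{m_i}(\tau,-Nz),\qquad 1\leq i\leq g,
$$
followed by all the odd theta functions. Then
$$
D(m_1,\dots,m_g)=\pm(i/N)^g\,\t_{m_0}(\tau,0)\det\CC
$$
wherever the left-hand side and $\t_{m_0}(\tau,0)$ are non-zero. The
entries of $\CC$ are linear forms, with constant coefficients, in theta
constants with rational characteristics at multiples of $\tau$.
\end{cor}
\begin{proof}
The $f_i$ lie in $V_{(N^2,0,0)}$, and their coordinates there do not
depend on $\tau$. They vanish at the origin, and
$J=(2N\pi)^gD(m_1,\dots,m_g)$.
\end{proof}

\medskip
For the second formula we combine several Koszul complexes in such a way
that the bases of the spaces of higher order cancel. We work in the ring
$R=\bigoplus_{l\geq0}R_l$, where $R_l:=V_{(4l,0,0)}$. By theorems of
Mumford and Kempf, $R$ is generated by the $x_m$, and the ideal of
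relations is generated by Riemann's quadrics, whose coefficients are
quadratic forms in the classical theta constants; see \cite{mu1} and
\cite[sections 7.3--7.5]{bl}.

Let $\iota$ be the involution $u(z)\mapsto u(-z)$ of $R$, with
eigenspaces $R_l^\pm$. For $\xi\in X_\tau[2]$ let $T_\xi$ be the
automorphism $x_m\mapsto\pm x_m$ of $R$ induced by translation by $\xi$.
We give $R_1^\pm$ the bases formed by the $x_m$. For $l\geq2$ we give
$R_l^\pm$ {\it arbitrary} bases.

Let now $r\geq g+2$. Take $f_1,\dots,f_r\in R_1^-$ generating the ideal
sheaf of $X_\tau[2]$, and $f'_1,\dots,f'_r\in R_1^+$ without common
zeros. Put
$$
J_\xi:=\det\left(\p_{z_j}(T_\xi f_i)(0)\right)_{1\leq i,j\leq g},
$$
and assume that all $J_\xi\neq0$. For $k\geq0$ we define two complexes,
$$
E_k^j:=\bigoplus_{|I|=j}R_{k+j+1}e_I,\qquad
O_k^j:=E_k^j\oplus\bigoplus_{\xi}\ \bigoplus_{|I|=j-1,\ I\supset M}
\C\,\e_{\xi,I}.
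$$
This time $I=M$ is allowed. The differential of $E_k$ is the wedge
product with $\sum f_i'e_i$. That of $O_k$ is
$$
d(u\,e_I):=\sum_if_iu\;e_i\wedge e_I+\sum_\xi(T_\xi u)(0)\,\e_{\xi,I},
\qquad d\e_{\xi,I}:=0 .
$$
On $E_k$ we have the involution $\iota$. On $O_k$ we use the involution
acting by $(-1)^{|I|-g}\iota$ on $R\,e_I$ and by $(-1)^{|I|-g}$ on
$\e_{\xi,I}$. Both commute with the differentials. For an exact complex
$K$ with an involution we put $\Delta(K):=\det K^-/\det K^+$. Finally we
define integers $p_k$ by
$$
p(x)=\sum_{k=0}^{r-1}p_kx^k:=
\sum_{l=0}^{r-1}\binom{2r-1}l(1+x)^{r-1-l}(1-x)^l .
$$

\begin{thm}[Second formula]\label{second}
The complexes $E_k$ and $O_k$ are exact. The product
$$
F:=\prod_{k=0}^{r-1}\left(\Delta(O_k)\,\Delta(E_k)^{(-1)^{g+k}}\right)^{p_k}
$$
does not depend on the bases of the $R_l^\pm$, $l\geq2$. It is a rational
function of the classical theta constants and of the coordinates of the
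$f_i$ and $f_i'$. For a constant $c\neq0$ independent of $\tau$, $f$ and
$f'$ we have
$$
\Big(\prod_{\xi\in X_\tau[2]}J_\xi\Big)^{2^{2r-g-2}}=cF .
$$
In particular, let $m_1,\dots,m_g$ be odd with $D(m_1,\dots,m_g)\neq0$.
Take $r=2g$, $f_i=x_{m_i}$ for $i\leq g$, and the remaining functions
general. Then, for a constant $c'\neq0$,
$$
D(m_1,\dots,m_g)^{2^{5g-2}}=c'F .
$$
\end{thm}
\begin{proof}
All the line bundles involved have no higher cohomology. So $E_k$ is
exact. By lemma \ref{local}, the Koszul part of $O_k$ has cohomology
$\bigoplus_\xi v_\xi\wedge\Lambda^l\C^r$ in degree $g+l$, where $v_\xi$
is formed from the gradients of the $T_\xi f_i$. The involution acts on
this space by $(-1)^l$.

Apply lemmata \ref{cone} and \ref{wedge} to $O_k^+$ and to $O_k^-$. They
show that $O_k$ is exact, and that each $J_\xi$ enters $\Delta(O_k)$ with
the exponent $\sum_{l\geq0}\binom{s-1}l=2^{s-1}$. The remaining factors
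are determinants of complexes whose differentials have constant rank,
even where some $J_\xi$ vanishes. Since $p(1)=2^{r-1}$, we obtain
\begin{equation}\label{unit}
F=G\cdot\Big(\prod_\xi J_\xi\Big)^{2^{2r-g-2}}.
\end{equation}
If the bases vary holomorphically, then $G$ is holomorphic and non-zero
on the open set where the $f_i$ generate the ideal of $X_\tau[2]$ and the
$f_i'$ have no common zero.

Now change the bases of $R_l^\pm$ by matrices with determinants
$\beta^\pm$. Put $\beta:=\beta^+/\beta^-$ and $j:=l-k-1$. Then
$\Delta(O_k)$ is multiplied by $\beta^{\binom rj}$, and $\Delta(E_k)$ by
$\beta^{(-1)^{j-g}\binom rj}$. So $F$ is multiplied by a power of
$\beta$, whose exponent is the coefficient of $x^{l-1}$ in
$$
p(x)(1+x)^r+p(-x)(1-x)^r=\big((1+x)+(1-x)\big)^{2r-1}=2^{2r-1}.
$$
This coefficient is zero for $l\geq2$, which proves the independence.

We may therefore compute $F$ in bases made of monomials in the $x_m$.
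Cramer's rule, applied to the multiples of Riemann's quadrics, expresses
the other monomials in these bases. The coefficients are rational
functions of degree zero in the classical theta constants. For a monomial
$u$ of degree $l$, the value $(T_\xi u)(0)$ is, up to sign, a monomial of
degree $l$ in those constants. Hence $F$ is rational, and homogeneous in
the theta constants.

It remains to see that $G$ is constant. For fixed $\tau$ it is a rational
function of the coordinates of $f$ and $f'$. By lemma \ref{odd}, the
existence of a common zero of the $f'_i$, or of a common zero of the
$f_i$ outside $X_\tau[2]$, is a condition of codimension at least $r-g$.
The failure of the gradients of the $f_i$ to span at some $\xi$ has
codimension $r-g+1$. So $G$ has no zeros or poles in codimension one, and
it depends only on $\tau$.

Fixing general coordinates in (\ref{unit}), we see that $G^2$ is a
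modular form of integral weight for $\Gamma_g(4,8)$. It has no zeros, so
its inverse is a modular form as well. There are no non-zero modular
forms of negative weight, so the weight is zero and $G$ is constant.

In the special case, the common zeros of $x_{m_1},\dots,x_{m_g}$ have
dimension less than $g$. So $g$ further general odd functions leave only
$X_\tau[2]$. Finally $J_\xi=\pm(2\pi)^gD(m_1,\dots,m_g)$ for each of the
$4^g$ points $\xi$.
\end{proof}

\section{An example in genus 2}
Let us spell out corollary \ref{oddcor} for $g=2$, where $r=6$. The
spaces $\CC^2,\dots,\CC^7$ have dimensions
$$
15,\quad80,\quad139,\quad102,\quad29,\quad1,
$$
so the differentials have ranks $15$, $65$, $74$, $28$, $1$. Their
entries are theta constants at $k\tau$ for $k=2,3,4,5,6,12,20$.

Choose a non-zero maximal minor $\delta_{15}$ of the first matrix. Next
choose a non-zero maximal minor $\delta_{65}$ of the second matrix, using
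the columns complementary to the rows of $\delta_{15}$, and continue in
this way. The formula becomes
$$
D(m_1,m_2)=\pm4\,\t_{m_0}\,
\frac{\delta_{65}\,\delta_{28}}{\delta_{15}\,\delta_{74}\,\delta_1}.
$$
By Rosenhain's formula the left-hand side is, up to sign, a product of
four even theta constants $\t_{m'_1}\t_{m'_2}\t_{m'_3}\t_{m'_4}$. Taking
$m_0=m'_4$, we get the polynomial identity
$$
4\,\delta_{65}\,\delta_{28}=\pm\,\t_{m'_1}\t_{m'_2}\t_{m'_3}\,
\delta_{15}\,\delta_{74}\,\delta_1 .
$$

\section{Characterization of all the relations}
Let $S$ be the polynomial ring over $\C$ with one variable for each
derivative
$$
\p_z^\alpha\,\tc ab(n\tau,nz)\Big|_{z=0},\qquad
n\geq1,\quad a,b\in\Q^g,\quad\alpha\in\Z_{\geq0}^g .
$$
By the heat equation this includes the derivatives with respect to
$\tau$. We give such a variable the bidegree $(1,|\alpha|)$. Let
$\II\subset S$ be the prime ideal of all relations that hold identically
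on $\HH_g$. Let $\II_0$ be the ideal generated by the bihomogeneous
elements of $\II$. It contains every relation obtained by differentiating
addition formulas, and in particular the two identities of \cite{gsm}.

By lemma \ref{odd} we can choose odd characteristics with
$D(m_1,\dots,m_g)\not\equiv0$. Clearing denominators in corollary
\ref{oddcor} gives an element
$$
\mathcal J:=Q\cdot D(m_1,\dots,m_g)-P\in\II .
$$
Here $P,Q\notin\II$ are homogeneous polynomials in theta constants, with
$\deg P=\deg Q+g+2$. The bidegrees of the two terms differ by $(2,-g)$,
so $\mathcal J\notin\II_0$.

\begin{thm}\label{all}
A polynomial $H\in S$ lies in $\II$ if and only if $P^lH$ lies in
$\II_0+(\mathcal J)$ for some $l\geq0$.
\end{thm}
\begin{proof}
The ``if'' part holds because $\II$ is prime. Conversely, let $H\in\II$.
It involves finitely many functions $\psi(\tau,z)=\t_{[a,b]}(n\tau,nz)$.
By the theta transformation law \cite{ig1}, for all
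$\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ in a
suitable congruence subgroup we have
\begin{equation}\label{law}
\psi(\gamma\cdot\tau,z)=\lambda\;
\ee\left(\tfrac n2\,z\cdot C\,{}^tUz\right)\psi(\tau,{}^tUz),
\end{equation}
where $U:=C\tau+D$ and $\lambda^2=\det U$. The quotients of the factors
$\lambda$ for different $\psi$ are characters with values $\pm1$. So on a
subgroup $\Gamma$ of finite index, $\lambda$ is the same for all $\psi$.

Fix $\tau$, and let $W$ be the variety of pairs $(\gamma,\lambda)$ with
$\gamma\in Sp(2g,\C)$ and $\lambda^2=\det(C\tau+D)$. This determinant is
not a square, as one sees on block diagonal matrices. Hence $W$ is
irreducible. Since $\Gamma$ is Zariski dense in $Sp(2g,\C)$, the pairs
occurring in (\ref{law}) are Zariski dense in $W$.

Substituting the derivatives at $z=0$ of the right-hand side of
(\ref{law}) into $H$ gives a regular function on $W$. It vanishes at all
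those pairs, and thus identically. Taking
$\gamma={\rm diag}(\mu^{-1}1_g,\mu1_g)$, and writing $H_{d,k}$ for the
bihomogeneous components of $H$, we find
$$
\sum_{d,k}\lambda^d\mu^kH_{d,k}\in\II\qquad
\hbox{whenever }\lambda^2=\mu^g\neq0 .
$$
The group of such pairs $(\lambda,\mu)$ has character group
$\Z^2/\Z(2,-g)$. By linear independence of characters we may therefore
assume that $H=\sum_{j=0}^lH_j$, with $H_j$ of bidegree $(d+2j,k-gj)$.
Then
$$
P^lH\equiv\sum_{j=0}^lP^{l-j}\big(Q\cdot D(m_1,\dots,m_g)\big)^jH_j
\pmod{\mathcal J}.
$$
The right-hand side lies in $\II$ and is bihomogeneous, so it lies in
$\II_0$.
\end{proof}

\begin{rem}
An inhomogeneous relation is needed already in the genus 3 problem raised
in \cite{gsm}. The eight theta constants of the second order and their
first $\tau$-derivatives have a Zariski closure $Z\subset\C^{56}$ of
dimension 21, by \cite{bz}. The 35 relations listed in \cite{gsm} are all
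homogeneous in the derivatives. However, $Z$ is not stable under
rescaling the derivatives, since the square of Frobenius's formula
equates a cubic form in them to a non-zero function of the theta
constants. So the zero set of the 35 relations contains an irreducible
variety of dimension 22 through $Z$. Whether or not these relations are
algebraically independent, they do not define $Z$, even locally.
\end{rem}

\end{document}
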